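\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\oo}{\overline}
\newcommand{\gs}{\langle s\rangle}

\begin{document}

\title{An inversion formula for the primitive \\
idempotents of the Green algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small

\begin{abstract}
\noindent Barker expressed the primitive idempotents of the trivial source algebra of a finite group in a canonical integral basis. We remove the hypothesis on the sources. Our formula holds for the whole Green algebra, in characteristic $p$ or for lattices, and for every subalgebra defined by a system of sources. It yields all the primitive idempotents of the linear source algebra and of the endo-permutation source algebra. For the latter in odd characteristic, we construct a basis in which the coefficients involve only Brauer characters, explicit rational numbers and explicit roots of unity, and we show that the construction is obstructed in characteristic $2$. As an application, we find the exact denominators of the idempotents for trivial sources, for endo-permutation sources in odd characteristic, and for linear and endo-permutation sources over valuation rings containing the $p$-th roots of unity.

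\smallskip
\noindent 2020 {\it Mathematics Subject Classification.} Primary: 20C20; Secondary: 19A22.

\smallskip
\noindent {\it Keywords:} Green ring, linear source ring, endo-permutation module, Dade group, conductor.
\end{abstract}

\section{Introduction}

The formula of Gluck \cite{Glu81} and Yoshida \cite{Yos83} writes the primitive idempotents of the Burnside algebra of a finite group $G$ in terms of a basis of the integral Burnside ring. For the trivial source algebra, Boltje \cite{Bol} and Bouc--Th\'evenaz \cite{BT10} found formulas in terms of a spanning set of monomial modules. A formula in terms of an integral basis was found by Barker \cite[Theorem 2.4]{Bar}. Its basis elements are induced from the indecomposable projective modules of the groups $\oo N_G(P)=N_G(P)/P$, where $P$ is a $p$-subgroup. We shall extend that theorem to modules with arbitrary sources.

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $\cO$ be either $k$ or a complete discrete valuation ring of characteristic zero with residue field $k$. Modules for group algebras are $\cO$-free of finite rank, and we use the same symbol for a module and for its class in the Green ring. We identify the $p'$-roots of unity in $\cO$, $k$ and $\CC$. The trivial source ring over a sufficiently large field is unchanged on passing to the algebraic closure, so this setting covers that of \cite{Bar}.

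In Section 2 we describe a canonical $\ZZ$-basis $\{N_{P,V,\phi}\}$ of the Green ring. Here $V$ is a source with vertex $P$, and $\phi$ is an irreducible Brauer character of a twisted group algebra of $N_G(P,V)/P$. The main result, Theorem \ref{main}, expresses every primitive idempotent of the Green algebra in this basis. Its input is an idempotent of a residual algebra, which depends only on a $p$-group $Q$ and a $p'$-element $s$ acting on $Q$. Proposition \ref{residual} evaluates that input in terms of species for linear sources, for endo-permutation sources, and for every idempotent spanning a one-dimensional ideal of the full Green algebra over $k$. Barker's theorem is the case where all the residual algebras are $\CC$. The proof, in Section 3, does not use his theorem.

The abstract decomposition of the Green algebra into local pieces is not new. It goes back to Conlon \cite{Con68} and was developed by Benson--Parker \cite{BP84}, Puig \cite{Pui88} and Th\'evenaz \cite{The88}. The reduction to the subgroups $Q\gs$ is also the method of \cite{BT10}. What we add is the expansion of the inverse isomorphism in an integral basis.

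The general formula involves the decompositions of certain restrictions of the sources. In Section 4 we eliminate those data for endo-permutation sources over $k$ when $p$ is odd. Bouc \cite{Bou04} defined a homomorphism from superclass functions to the Dade group, and Gelvin--Yal\c{c}\i n \cite{GY} extended it to all finite groups. We lift it to the unit group of the Green ring. The resulting units give a second basis and a completely explicit formula, Theorem \ref{endo}.

Section 5 concerns the least denominators, or conductors, of the idempotents. They were determined for the Burnside ring by Nicolson \cite{Nic78}, and recently for fibred Burnside rings by Garc\'{\i}a \cite{Gar}, who also reviews the intervening work. Theorem \ref{cond} gives analogous results for our rings. For instance, the idempotent $e_{Q,s}$ in Barker's theorem has conductor $|C_{\oo N_G(Q)}(sQ)|$ when $[Q,s]=Q$, and $p$ times that number otherwise.

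Two limitations should be stated. We do not classify the idempotents of the residual algebras for arbitrary sources. Also, for endo-permutation sources over $k$ with $p=2$, Theorem \ref{main} and Proposition \ref{residual} give all the primitive idempotents, but we determine their conductors only up to a divisor of $2$. Proposition \ref{two} shows that the units used for odd $p$ need not exist in that case.

\section{Statement of the inversion formula}

We first define the rings, their canonical bases and their residual algebras. Then we state the formula and specialize it.

A {\bf source} is a pair $(P,V)$ where $P$ is a $p$-subgroup of $G$ and $V$ is an indecomposable $\cO P$-module with vertex $P$, taken up to isomorphism. Let $\cV$ be a $G$-stable set of sources containing all the pairs $(P,\cO)$. For $H\le G$, let $a(H)$ be the subgroup of the Green ring spanned by the indecomposable $\cO H$-modules whose vertex-source pairs lie in $\cV$, and let $A(H)=\CC\otimes a(H)$. We call $\cV$ a {\bf source system} if the groups $a(H)$ are closed under tensor products, restriction and induction. From now on, $\cV$ is a source system. Examples are the trivial sources, the sources of rank one, the endo-permutation sources, and all sources.

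Let $(P,V)\in\cV$, let $I=N_G(P,V)$ be its stabilizer and let $Y=\cO I\otimes_{\cO P}V$. The algebra $\End_{\cO I}(Y)^{\rm op}$, acting on $Y$ from the right, is a crossed product of $I/P$ over a local ring. Its simple modules are therefore those of a twisted group algebra of $I/P$ over $k$. We write $\IBr(P,V)$ for the set of their Brauer characters, regarded as functions on the units of finite $p'$-order. Each $\phi\in\IBr(P,V)$ corresponds to an indecomposable summand $Y_\phi$ of $Y$. Put
$$N_{P,V,\phi}=\Ind_I^G(Y_\phi).$$
When $V$ is trivial, $\IBr(P,V)=\IBr(\oo N_G(P))$, the module $Y_\phi$ is inflated from the indecomposable projective module belonging to $\phi$, and we recover the modules $N_{P,\phi}$ of \cite{Bar}.

\begin{pro}\label{basis}
The elements $N_{P,V,\phi}$, one for each $G$-orbit of triples, form a $\ZZ$-basis of $a(G)$.
\end{pro}

\begin{proof}
By Clifford theory, the modules $\Ind_I^{N_G(P)}(Y_\phi)$ are, without repetition, the indecomposable $\cO N_G(P)$-modules with vertex $P$ and source $V$. Inducing one of them to $G$ gives its Green correspondent together with modules of smaller vertex. So the transition to the basis of indecomposable modules is unitriangular.
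\end{proof}

Suppose that $s\in I$ is a $p'$-element and $U$ is an extension of $V$ to $P\gs$. Then
$$s_U\;:\;x\otimes v\mapsto xs\otimes s^{-1}v$$
is an automorphism of $Y$ of $p'$-order, so $\phi(s_U^{-1})$ is defined. We allow ourselves to write $U$ in place of $V$ in the symbols $\IBr(P,V)$ and $N_{P,V,\phi}$.

Let $\cE(G)$ be the set of pairs $(Q,s)$ where $Q$ is a $p$-subgroup and $s$ is a $p'$-element of $N_G(Q)$. Whenever such a pair is under discussion, we write
$$H=Q\gs,\qquad W=C_{\oo N_G(Q)}(sQ),\qquad
d_s=\frac1{|s|}\sum_\lambda\lambda(s^{-1})\,\lambda\in A(H),$$
where $\lambda$ runs over the linear characters of $H/Q$. The $p'$-elements of $sQ$ are conjugate under $Q$, so the stabilizer of $(Q,s)$ in $G$ maps onto $W$. As a function on $H/Q$, the idempotent $d_s$ is the characteristic function of $sQ$. Thus $\lambda d_s=\lambda(s)d_s$, and $d_s$ restricts to zero on every $K\le H$ with $KQ\ne H$. We use the same symbol $d_s$ for each group $P\gs$ with $P$ an $s$-stable $p$-subgroup.

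\begin{lem}\label{clifford}
Let $(Q,s)\in\cE(G)$.

\noindent{\bf(1)} If an indecomposable $\cO H$-module $M$ decomposes on restriction to $Q$, then $d_sM=0$.

\noindent{\bf(2)} An $s$-stable indecomposable $\cO Q$-module has exactly $|s|$ extensions to $H$, permuted regularly by the characters $\lambda$. Each has the form $\Ind_{P\gs}^H(U)$, where $P\le Q$ is $s$-stable and $U$ extends a source with vertex $P$.
\end{lem}

\begin{proof}
Every indecomposable $\cO H$-module $M$ is a summand of $\Ind_Q^H(L)$ for some indecomposable $L$. If $L$ is not $s$-stable, then $M$ is induced from the inertia group of $L$, on which $d_s$ vanishes. If $L$ is $s$-stable, then the endomorphism ring of $\Ind_Q^H(L)$ is, modulo its radical, a twisted group algebra of $\gs$ over $k$, hence a product of $|s|$ copies of $k$. So there are $|s|$ non-isomorphic summands, each extending $L$, and $\Ind_Q^H(L)\cong\bigoplus_\lambda\lambda\otimes M$.

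In the stable case, $H$ acts on the set of vertex-source pairs of $L$, and $Q$ acts transitively. By Glauberman's fixed point lemma, $s$ fixes one such pair $(P,V)$. Green's indecomposability theorem gives $L\cong\Ind_P^Q(V)$. Inducing the extensions of $V$ to $P\gs$, we obtain all the extensions of $L$.
\end{proof}

Let $J$ be the span of the elements $d_sM\in A(H)$ where $M$ is indecomposable with vertex smaller than $Q$. By the lemma, $J$ is the sum of the ideals $\Ind_{P\gs}^H(d_sA(P\gs))$ over the $s$-stable $P<Q$. We define the {\bf residual algebra} and the {\bf mark homomorphism} by
$$\oo A(Q,s)=d_sA(H)/J,\qquad \beta_{Q,s}(x)=d_s\Res_H(x)+J,$$
where $x\in A(K)$ and $H\le K\le G$. We often write $\beta$ for $\beta_{Q,s}$. The group $W$ acts on $\oo A(Q,s)$, and stabilizers in $W$ are indicated by subscripts. Let $\cV(Q,s)$ consist of one extension to $H$ of each $s$-stable source in $\cV$ with vertex $Q$, the trivial source being extended trivially. The elements $\beta(V)$, for $V\in\cV(Q,s)$, form a basis of $\oo A(Q,s)$.

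Let $\cL(Q,s)$ be the lattice of $s$-stable subgroups $R$ with $\Phi(Q)\le R\le Q$, and let $\mu$ be its M\"obius function. Write $Q/R\cong\bigoplus_iS_i^{m_i}$, where the $S_i$ are the simple $\FF_p\gs$-modules and $S_0$ is trivial. The interval $[R,Q]$ is a product of subspace lattices over fields of orders $|S_i|$. Hence
\begin{equation}\label{w}
w(R):=\frac{\mu(R,Q)}{|C_{Q/R}(s)|}=p^{-m_0}\prod_i(-1)^{m_i}|S_i|^{m_i(m_i-1)/2}.
\end{equation}
In particular, $pw(R)$ is an integer.

Finally, given $V\in\cV(Q,s)$ and $R\in\cL(Q,s)$, decompose $\Res_{R\gs}(V)$ into indecomposable modules. Write each summand that remains indecomposable on $R$ as $\Ind_{P\gs}^{R\gs}(U)$, as in Lemma \ref{clifford}. Let $\cD(R,V)$ be the resulting list of pairs $(P,U)$, with multiplicities.

\begin{thm}\label{main}
Let $\cV$ be any source system. The primitive idempotents of $A(G)$ correspond bijectively to the $G$-orbits of triples $(Q,s,\varepsilon)$, where $(Q,s)\in\cE(G)$ and $\varepsilon$ is a primitive idempotent of $\oo A(Q,s)$. The correspondence is characterized by $\beta_{Q,s}(e_{Q,s,\varepsilon})\,\varepsilon=\varepsilon$. If $\varepsilon=\sum_V\varepsilon_V\beta(V)$, then
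$$e_{Q,s,\varepsilon}=\frac1{|W_\varepsilon|}
\sum_{\substack{V\in\cV(Q,s)\\ R\in\cL(Q,s)}}\;
\sum_{\substack{(P,U)\in\cD(R,V)\\ \phi\in\IBr(P,U)}}
\varepsilon_V\,w(R)\,\phi(s_U^{-1})\,N_{P,U,\phi}.$$
\end{thm}

We turn to the coefficients $\varepsilon_V$. A {\bf species} of $\oo A(Q,s)$ is an algebra map $\chi$ to $\CC$, and we write $\chi(V)$ for $\chi(\beta(V))$. Call $\cV$ {\bf coprime} if it is finite, is closed under duals, and consists of modules of rank prime to $p$. The trivial sources and the sources of rank one form coprime systems. So do all the sources, when $\cO=k$ and $G$ has cyclic Sylow $p$-subgroups.

For another example, recall that the endo-permutation sources with vertex $P$ form the {\bf Dade group} $D(P)$, the sum of two sources being the unique summand of their tensor product with vertex $P$. They have rank prime to $p$, and $D(P)$ is finitely generated; see \cite{Dad78}, \cite{Pui90}, \cite[Section 2]{LT}. If an endo-permutation $\cO P$-module has a summand $\delta\in D(P)$, then the sources of all its indecomposable summands are the images of $\delta$ under restriction maps $D(P)\to D(P')$. So the torsion subgroups $D^t(P)$ form a coprime system. We denote its rings by $a^t$, $A^t$, $\oo A{}^t$.

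\begin{pro}\label{residual}
Let $(Q,s)\in\cE(G)$.

\noindent{\bf(1)} If $\cV$ is coprime, then $\oo A(Q,s)$ is semisimple, and the primitive idempotent $\varepsilon$ belonging to a species $\chi$ has
$$\varepsilon_V=\oo{\chi(V)}/c_\chi,\qquad c_\chi=\sum_{V\in\cV(Q,s)}|\chi(V)|^2.$$

\noindent{\bf(2)} If $\cV$ consists of all the endo-permutation sources, then every idempotent of $A(G)$ lies in $A^t(G)$. For every species $\chi$ of $\oo A{}^t(Q,s)$, we have $c_\chi=|D^t(Q)^{\gs}|$.

\noindent{\bf(3)} Let $\cO=k$, let $\cV$ consist of all the sources, and let $Q\ne1$. For $V\in\cV(Q,s)$, let $V^\vee$ be the dual of $V+V'-V''$, where $0\to V'\to V''\to V\to0$ is almost split. If $e_{Q,s,\varepsilon}A(G)$ has dimension one, then there is a unique species $\chi$ with $\chi(\varepsilon)=1$, the values $\chi(V^\vee)$ are almost all zero, and
$$\varepsilon_V=\chi(V^\vee)\Big/\sum_{U\in\cV(Q,s)}\chi(U)\chi(U^\vee).$$
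\end{pro}

The case $Q=1$ needs no discussion, since $\oo A(1,s)=\CC$. Part (3) is a residual form of the orthogonality relations of \cite{BP84}. In the coprime case we write $e_{Q,s,\chi}$ for $e_{Q,s,\varepsilon}$.

\begin{cor}\label{linear}
Suppose that the sources in $\cV$ have rank one. Let $\Gamma$ be the group of $s$-stable linear characters of $Q$ that belong to $\cV$. The species of $\oo A(Q,s)$ are the linear characters $\chi$ of $\Gamma$, and
$$e_{Q,s,\chi}=\frac1{|\Gamma|\,|W_\chi|}\sum_{\nu\in\Gamma,\;R\in\cL(Q,s),\;\phi}
\chi(\nu^{-1})\,w(R)\,\phi(s^{-1}R)\,N_{R,\nu|_R,\phi},$$
where $\phi$ runs over $\IBr(N_G(R,\nu|_R)/R)$.
\end{cor}

\begin{proof}
Extend each $\nu$ so that $s$ acts trivially. Then $\oo A(Q,s)=\CC\Gamma$, and $\cD(R,\nu)$ has a single entry. For a source $(R,\nu|_R)$ with stabilizer $I$, the maps $x\otimes v\mapsto xg\otimes v$, for $g\in I$, identify $k\otimes_\cO\End_{\cO I}(Y)^{\rm op}$ with $k[I/R]$ and identify $s_\nu$ with $sR$.
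\end{proof}

For trivial sources, the corollary reads
\begin{equation}\label{triv}
e_{Q,s}=\frac1{|W|}\sum_{R\in\cL(Q,s),\;\phi\in\IBr(\oo N_G(R))}w(R)\,\phi(s^{-1}R)\,N_{R,\phi}.
\end{equation}
This is \cite[2.4, 2.5]{Bar} with conjugate terms collected. Indeed, $sQ$ has $|\oo N_G(Q):W|$ conjugates, and the coset $sQ/R$ has $|Q:R|/|C_{Q/R}(s)|$ elements of $p'$-order, all conjugate to $sR$.

\section{Proof of the inversion formula}

We shall invert the product of the mark homomorphisms. The first lemma accounts for the Brauer characters in the formula, and the second for the numbers $w(R)$.

\begin{lem}\label{induce}
Let $(P,s)\in\cE(G)$, let $U$ be an extension to $P\gs$ of a source $(P,V)$, and let $I=N_G(P,V)$. Then
$$|s|\,\Ind_{P\gs}^I(d_sU)=\sum_{\phi\in\IBr(P,V)}\phi(s_U^{-1})\,Y_\phi.$$
\end{lem}

\begin{proof}
The module $\Ind_{P\gs}^I(\lambda\otimes U)$ is the quotient of $Y$ by the relations $xs\otimes s^{-1}v=\lambda(s)\,x\otimes v$. It is therefore isomorphic to $Yi$, where $i$ is the spectral idempotent of $s_U$ for the eigenvalue $\lambda(s)$. The multiplicity of $Y_\phi$ in $Yi$ is the rank of $i$ on the simple module affording $\phi$, that is, the multiplicity of $\lambda(s)$ as an eigenvalue of $s_U$ on that module. Multiply by $\lambda(s^{-1})$ and sum over $\lambda$.
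\end{proof}

\begin{lem}\label{vanish}
Given $(Q,s)\in\cE(G)$, the element
$$f=\sum_{R\in\cL(Q,s)}w(R)\,\Ind_{R\gs}^H(d_s)\in d_sA(H)$$
satisfies $\beta(f)=1$ and restricts to zero on every proper subgroup of $H$.
\end{lem}

\begin{proof}
The first assertion holds because $w(Q)=1$. Let $K<H$. If $KQ\ne H$, then $d_s$ vanishes on $K$. Otherwise, a conjugate of $K$ contains $s$, and so lies in $P\gs$ for some $P\in\cL(Q,s)$ with $P\ne Q$. We may assume that $K=P\gs$.

Identify $H/R\gs$ with $Q/R$, where $Q$ acts by translation and $s$ by conjugation. The $K$-orbits correspond to the $\gs$-orbits on $Q/PR$. An orbit of $\gs$ with more than one point contributes a module induced from a proper subgroup of $K$ containing $P$, and $d_s$ annihilates it. A fixed point lifts to a fixed point of $s$ in $Q/R$, whose stabilizer in $K$ is $(P\cap R)\gs$. By Maschke's theorem,
$|C_{Q/R}(s)|=|C_{Q/PR}(s)|\,|C_{P/(P\cap R)}(s)|$. Therefore
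$$\Res_K(f)=\sum_{T\in\cL(Q,s),\;T\le P}\frac{\Ind_{T\gs}^K(d_s)}{|C_{P/T}(s)|}\sum_{R\,:\,R\cap P=T}\mu(R,Q).$$
Since $P\ne Q$, each inner sum is zero by Weisner's theorem for the lattice $[T,Q]$.
\end{proof}

By the lemma and the Frobenius relation, $fJ=0$. So for $x\in\oo A(Q,s)$ and any $\tilde x\in A(H)$ with $\beta(\tilde x)=x$, the product $f\tilde x$ depends only on $x$. Define
\begin{equation}\label{iota}
\iota_{Q,s}(x)=|s|\,\Ind_H^G(f\tilde x)=\sum_{R\in\cL(Q,s)}w(R)\,|s|\,\Ind_{R\gs}^G\big(d_s\Res_{R\gs}(\tilde x)\big).
\end{equation}

\begin{thm}\label{inverse}
The mark homomorphisms give an algebra isomorphism
$$A(G)\longrightarrow\prod_{(Q,s)}\oo A(Q,s)^W,$$
the product being over representatives of the $G$-orbits of $\cE(G)$. Its inverse sends $(x_{Q,s})$ to $\sum\iota_{Q,s}(x_{Q,s})/|W|$.
\end{thm}

\begin{proof}
Let $x\in\oo A(Q,s)$ and $(P,t)\in\cE(G)$, and put $K=P\langle t\rangle$. The map $\beta_{P,t}$ annihilates every element of $A(K)$ induced from a proper subgroup: either that subgroup does not contain $P$, or $d_t$ vanishes on it. Lemma \ref{vanish} and the Mackey formula now give
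$$\beta_{P,t}(\iota_{Q,s}(x))=|s|\sum_{gH\subseteq G\,:\,{}^gH=K}\beta_{P,t}({}^g(f\tilde x)).$$
The term indexed by $gH$ has the factor $d_t\,{}^gd_s$, which is zero unless $({}^gs)P=tP$. So the sum is zero unless $(P,t)$ is conjugate to $(Q,s)$, and
\begin{equation}\label{norm}
\beta_{Q,s}(\iota_{Q,s}(x))=\sum_{g\in W}{}^gx.
\end{equation}
Thus the proposed inverse is a right inverse.

On the trivial source algebra, the maps $\beta_{P,t}$ are the usual species, and they separate elements; see \cite{Con68} or \cite[2.18, 2.19]{BT10}. Hence $1=\sum\iota_{Q,s}(1)/|W|$, both sides being elements of that algebra with the same marks. Multiplying by $y\in A(G)$ and using the Frobenius relation, we get $y=\sum\iota_{Q,s}(\beta_{Q,s}(y))/|W|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $B=\oo A(Q,s)$. The sum over a $W$-orbit of primitive idempotents of $B$ is primitive in $B^W$. Conversely, let $\eta$ be a primitive idempotent of $B^W$. Finitely many idempotents of $\eta B$ and their conjugates generate a finite Boolean algebra with unit $\eta$. Its atoms are permuted transitively by $W$, so there are at most $|W|$ of them. When their number is as large as possible, they are primitive in $B$. So $\eta$ is an orbit sum.

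The bijection follows from Theorem \ref{inverse}, and (\ref{norm}) gives
\begin{equation}\label{e}
e_{Q,s,\varepsilon}=\iota_{Q,s}(\varepsilon)/|W_\varepsilon|.
\end{equation}
In (\ref{iota}), take $\tilde\varepsilon=\sum_V\varepsilon_VV$. By Lemma \ref{clifford},
$$d_s\Res_{R\gs}(V)=\sum_{(P,U)\in\cD(R,V)}\Ind_{P\gs}^{R\gs}(d_sU).$$
Now apply Lemma \ref{induce} to each term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{residual}]
(1) Let $\tau(x)$ be the coefficient of $\beta(\cO)=1$ in $x$. For $U,V\in\cV(Q,s)$, the restriction of $U\otimes V^*$ to $Q$ has a trivial summand only if $U=V$, and then it has exactly one. This is \cite[2.1]{BC86}. The argument applies to lattices too, since a non-invertible endomorphism of an indecomposable lattice has non-invertible trace. Moreover, the trivial $\cO H$-module is a summand of $V\otimes V^*$. Hence the coefficient of $\beta(V)$ in $x$ is $\tau(x\beta(V^*))$.

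Duality, extended antilinearly, fixes $d_s$ and induces an involution of $\oo A(Q,s)$. Our basis is orthonormal for the form $\tau(xy^*)$, and multiplication by $x^*$ is adjoint to multiplication by $x$. The multiplication operators are thus commuting normal operators. So the algebra is semisimple and $\chi(V^*)=\oo{\chi(V)}$. We obtain $\varepsilon_V=\oo{\chi(V)}\tau(\varepsilon)$, and $\chi(\varepsilon)=1$ gives $\tau(\varepsilon)=1/c_\chi$.

(2) The algebra $\oo A(Q,s)$ is graded by the finitely generated group $D(Q)^{\gs}$. Its components are spanned by the elements $\beta(V)$, and $\beta(V)\beta(V^*)=1$. So $|\chi(V)|=1$ for torsion $V$, and $\oo A(Q,s)$ is a Laurent polynomial ring over the semisimple algebra $\oo A{}^t(Q,s)$. These two algebras have the same idempotents. By Theorem \ref{inverse}, an element of $A(G)$ whose marks all lie in the algebras $\oo A{}^t(Q,s)$ belongs to $A^t(G)$.

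(3) Extend $(M,M')=\dim\operatorname{Hom}_{kH}(M,M')$ bilinearly. By the defining property of almost split sequences, the coefficient of $V$ in $y\in A(H)$ is $(y,V+V'-V'')=(yV^\vee,k)$. This time put $\tau(x)=|s|\,(f\tilde x,k)$. Then $\tau$ is $W$-invariant, and the coefficient of $\beta(V)$ in $x$ is $\tau(x\beta(V^\vee))$.

By Theorem \ref{inverse}, the $W_\varepsilon$-fixed subalgebra of $\varepsilon\oo A(Q,s)$ is $\CC\varepsilon$. So $\varepsilon\oo A(Q,s)$ is integral over $\CC$. As $\varepsilon$ is primitive, this algebra is $\CC\varepsilon\oplus\mathfrak n$, where $\mathfrak n$ is its nilradical. Averaging over $W_\varepsilon$ shows that $\tau(\mathfrak n)=0$. Since $\mathfrak n$ is an ideal, all the coefficients of its elements vanish, and $\mathfrak n=0$. Thus $x\varepsilon=\chi(x)\varepsilon$ for a unique species $\chi$, and $\varepsilon_V=\chi(V^\vee)\tau(\varepsilon)$. Again, $\chi(\varepsilon)=1$ determines $\tau(\varepsilon)$.
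\end{proof}

\section{Endo-permutation sources}

Corollary \ref{linear} is simpler than Theorem \ref{main} because linear characters remain indecomposable on restriction. We shall replace endo-permutation sources by units of the Green ring that behave equally well. In this section $\cO=k$, and $a(K)$ is the endo-permutation source ring, for any finite group $K$.

Let $C(K)$ be the group of conjugation-invariant integer-valued functions on the $p$-subgroups of $K$. For a non-empty finite $K$-set $X$, let $\omega_X(P)$ be $1$ if $X^P\ne\emptyset$ and $0$ otherwise. By triangularity, the functions $\omega_{K/P}$, one for each class of $p$-subgroups $P$, form a basis of $C(K)$. Let $\Delta X$ be the kernel of the augmentation $kX\to k$. Its restriction to any $p$-subgroup is an endo-permutation module \cite{Alp01}, so $\Delta X\in a(K)$.

For a $p$-group $P$, Bouc's homomorphism $\Psi_P:C(P)\to D(P)$ sends $\omega_X$ to the class of $\Delta X$ when $X^P=\emptyset$, and to zero otherwise \cite{Bou04}. We also apply $\Psi_P$ to functions defined on overgroups of $P$, by restricting them. The relation between $X\sqcup X'$ and $X\times X'$ in the next proof refines the one underlying $\Psi$ in \cite{Bou04} and \cite{GY}.

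\begin{pro}\label{units}
There is a unique group homomorphism $u:C(K)\to a(K)^\times$ such that $u(\omega_X)=kX-\Delta X$ for all $X$. It commutes with pullback along group homomorphisms.
\end{pro}

\begin{proof}
Put $u_X=kX-\Delta X$. Call a module $X$-projective if the vertices of its summands lie in the support of $\omega_X$. Call an exact sequence $X$-split if it splits on each subgroup in that support. Suppose that $0\to M''\to M'\to M\to0$ is $X$-split and $M'$ is $X$-projective. Comparing it with $0\to\Delta X\otimes M\to kX\otimes M\to M\to0$, the relative Schanuel lemma gives
$$u_XM=M'-M''.$$
Consequently, $u_X$ depends only on $\omega_X$, and $u_XM=M$ when $M$ is $X$-projective. The dual augmentation sequence gives $u_X(\Delta X)^*=kX-1$. Hence $u_Xu_X^*=1$.

Let $Z=X\times X'$. The projections from $kZ$ to $kX$ and $kX'$ are $Z$-split, with kernels $kX\otimes\Delta X'$ and $\Delta X\otimes kX'$. The surjection $kZ\to\Delta(X\sqcup X')$ sending $(x,x')$ to $x-x'$ has kernel $\Delta X\otimes\Delta X'$. It is $Z$-split too, because it maps the span of the pairs $(x,x_0')$ and $(x_0,x')$ isomorphically onto the target, for any given $(x_0,x_0')\in Z$. Therefore
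$$u_Z\,u_{X\sqcup X'}=kZ-kX\cdot\Delta X'-\Delta X\cdot kX'+\Delta X\cdot\Delta X'=u_Xu_{X'}.$$
We also have $\omega_Z+\omega_{X\sqcup X'}=\omega_X+\omega_{X'}$.

Define $u$ on the basis by $u(\omega_{K/P})=u_{K/P}$. Any other function $\omega_X$ equals $\omega_{X'\sqcup X''}$, where $\omega_{X'}$ and $\omega_{X''}$ have smaller supports. Induction on the support gives $u(\omega_X)=u_X$. Compatibility with pullback is clear on these generators.
\end{proof}

\begin{lem}\label{shift}
Let $P$ be a normal $p$-subgroup of $K$, let $\delta\in D(P)$ be $K$-stable and let $\omega\in C(K)$. Modulo modules with vertices properly contained in $P$, and up to sign, multiplication by $u(\omega)$ is a bijection from the indecomposable $kK$-modules with vertex $P$ and source $\delta$ to those with vertex $P$ and source $\delta+\Psi_P(\omega)$.
\end{lem}

\begin{proof}
It suffices to treat $\omega=\omega_X$. If $X^P\ne\emptyset$, the modules concerned are $X$-projective and $u_X$ fixes them. Otherwise, $kX$ acts as zero modulo smaller vertices. So $-u_X$ and its inverse act by tensoring with $\Delta X$ and its dual. Restriction to $P$ shows that these operations change the source as asserted. They are mutually inverse and have non-negative integer matrices, so they send basis elements to basis elements.
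\end{proof}

Suppose that $K$ has a normal Sylow $p$-subgroup $Q$. Applying the lemma to the trivial module, we have $u(\omega)\equiv\pm V_\omega$ modulo smaller vertices, where $V_\omega$ is indecomposable. The same statement for $Q$ itself shows that $V_\omega$ is an extension of the source $\Psi_Q(\omega)$. Write $\omega=\omega(Q)+\sum n_i\omega_{X_i}$ with every $X_i^Q$ empty. Then the sign is $(-1)^{\sum n_i}$, and $V_\omega$ is the unique summand with vertex $Q$ of
\begin{equation}\label{tensor}
\bigotimes_i(\Delta X_i)^{\otimes n_i},
\end{equation}
where negative powers are powers of the dual.

Assume now that $p$ is odd. Call $\omega$ {\bf balanced} if
$$\omega(P)+p\,\omega(P')=\sum_{P<R<P'}\omega(R)$$
whenever $P\trianglelefteq P'$ are $p$-subgroups with $P'/P\cong C_p\times C_p$. Pullbacks of balanced functions are balanced. We need two known theorems about a $p$-group $P$ with $p$ odd. By Bouc--Yal\c{c}\i n \cite[1.2]{BY07}, the kernel of $\Psi_P$ consists of the Borel--Smith functions; in particular, $\Psi_P(2\omega)=0$ for balanced $\omega$. By Carlson--Th\'evenaz \cite[Section 13]{CT05}, $D^t(P)$ is an elementary abelian $2$-group whose rank is the number of conjugacy classes of non-trivial cyclic subgroups of $P$.

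Let $q$ be the order of a Sylow $p$-subgroup of $G$. Given a set $\Sigma$ of non-trivial cyclic $p$-subgroups of $G$, let $\Sigma(P)$ be the set of its members contained in $P$, and put
$$\omega_\Sigma(P)=-\frac q{|P|}\,|\Sigma(P)|,\qquad u_\Sigma=u(\omega_\Sigma).$$
This defines a unit $u_\Sigma\in a(K)$ for every $K\le G$ stabilizing $\Sigma$, compatibly with restriction. The function $\omega_\Sigma$ is balanced, since a cyclic subgroup of $P'$ that is not in $P$ lies in exactly one of the $p+1$ intermediate groups $R$. So the marks of $u_\Sigma$ involve only torsion sources, and $u_\Sigma\in a^t(K)$ by Theorem \ref{inverse}.

Let $\mathcal S(P)$ be the set of $P$-stable sets of non-trivial cyclic subgroups of $P$. For $\Sigma\in\mathcal S(P)$, $I=N_G(P,\Sigma)$ and $\phi\in\IBr(I/P)$, define
$$T_{P,\Sigma,\phi}=\Ind_I^G(u_\Sigma E_\phi),$$
where $E_\phi$ is inflated from the indecomposable projective $k[I/P]$-module belonging to $\phi$. The elements with $\Sigma=\emptyset$ are Barker's basis elements.

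\begin{pro}\label{Tbasis}
The map $\Sigma\mapsto\Psi_P(\omega_\Sigma)$ is a bijection $\mathcal S(P)\to D^t(P)$. The elements $T_{P,\Sigma,\phi}$, one for each $G$-orbit of triples, form a $\ZZ$-basis of $a^t(G)$.
\end{pro}

\begin{proof}
Since $\Psi_P(2\omega_\Sigma)=0$, the map takes symmetric differences to sums. Suppose that $\Sigma\ne\emptyset$, and let $C$ be a minimal member. On the subgroups of $C$, we have $\omega_\Sigma=(q/|C|)(\omega_{C/\Phi(C)}-1)$. As $q/|C|$ is odd, $\Psi_C(\omega_\Sigma)$ is the class of the indecomposable module $\Delta(C/\Phi(C))$, of dimension $p-1>1$. So the map is injective, and by the theorem of Carlson--Th\'evenaz it is bijective.

The bijections commute with conjugation. Hence $N_G(P,\Sigma)$ is the stabilizer of the corresponding source $(P,V)$. By Lemma \ref{shift}, $T_{P,\Sigma,\phi}\equiv\pm N_{P,V,\phi'}$ modulo elements of $a^t(G)$ with smaller vertices, where $\phi\mapsto\phi'$ is a bijection. Apply Proposition \ref{basis}.
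\end{proof}

Fix $(Q,s)\in\cE(G)$. Let $\Sigma_1,\dots,\Sigma_r$ be the $H$-conjugacy classes of non-trivial cyclic subgroups of $Q$, and write $r=r(Q,s)$. Let $\alpha_j\in\FF_p^\times$ be the scalar by which $s$ acts on the one-dimensional $\FF_p$-space
$$\bigotimes_{C\in\Sigma_j}C/\Phi(C).$$
Concretely, choose generators $g_C$ and write ${}^sg_C=(g_{{}^sC})^{n_C}$. Then $\alpha_j$ is the product of the $n_C$ modulo $p$. We regard it also as a complex root of unity.

\begin{lem}\label{square}
We have $\beta_{Q,s}(u_{\Sigma_j})^2=\alpha_j$.
\end{lem}

\begin{proof}
For balanced $\omega\in C(H)$, the module $V_{2\omega}$ has dimension one. Let $\theta(\omega)$ be the scalar by which $s$ acts on it. Then $\theta(\omega)=\beta(u(\omega))^2$, and $\theta$ is a homomorphism that is trivial on constant functions. We compute $\theta$ in four steps.

{\it Step 1.} Let $\pi:K'\to K$ be a homomorphism of groups with normal Sylow $p$-subgroups, and let $Q'$ be that of $K'$. If $\omega\in C(K)$ is balanced and vanishes on the $p$-subgroups containing $\pi(Q')$, then $V_{2\pi^*\omega}\cong\pi^*V_{2\omega}$. Indeed, $\omega$ is a combination of the functions $\omega_{K/P}$ for which $\pi(Q')$ has no fixed point on $K/P$. So the module (\ref{tensor}) for $2\omega$ pulls back to such a module for $2\pi^*\omega$. Its one-dimensional summand $\pi^*V_{2\omega}$ has vertex $Q'$.

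{\it Step 2.} Let $Z\le Q$ be normal in $H$. A balanced $\omega\in C(H)$ defines balanced functions $\omega_1$ on $Z\gs$ and $\omega_2$ on $H/Z$ by $\omega_1(P)=\omega(P)$ and $\omega_2(P/Z)=\omega(P)$. Put $\omega'(P)=\omega(PZ)$. Step 1 for $H\to H/Z$ and $\omega_2-\omega(Q)$ gives $\theta(\omega')=\theta(\omega_2)$. Step 1 for $Z\gs\to H$ and $\omega-\omega'$ gives $\theta(\omega-\omega')=\theta(\omega_1)$. Thus $\theta(\omega)=\theta(\omega_1)\theta(\omega_2)$.

{\it Step 3.} Suppose that $Q$ is elementary abelian. A balanced function is determined by its values on the subgroups of index at most $p$. So, with $L$ running over the maximal subgroups,
$$\omega=\omega(Q)+\sum_L(\omega(L)-\omega(Q))\,\omega_{Q/L}.$$
Let $\Lambda$ be an $\gs$-orbit of maximal subgroups, of size $n$. We claim that $\theta(\sum_{L\in\Lambda}\omega_{Q/L})$ is the scalar by which $s$ acts on $\bigotimes_{L\in\Lambda}Q/L$.

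Let $F=\FF_p\rtimes\FF_p^\times$ act on $X=\FF_p$, and let $\alpha:F\to\FF_p^\times$ be the projection. The module $\Delta X$ is the first syzygy of $k$ and has head $\alpha$. The second syzygy is the socle of the $p$-dimensional projective cover of $\alpha$. Hence $\Delta X\otimes\Delta X$ is the sum of $\alpha$ and a projective module.

Let $S\le S_n$ be the dihedral group of order $2n$ if $n\ge3$, and $S_n$ otherwise. It is a $p'$-group, contains an $n$-cycle, and is generated by involutions. Put $K=F\wr S$. For $P\le\FF_p^n$, let $\eta(P)$ be the number of coordinates vanishing on $P$. Then $\eta\in C(K)$ is balanced. Let $M=(\Delta X)^{\otimes n}$, with $S$ permuting the factors. Its restriction to $F^n$ is indecomposable and so, by (\ref{tensor}), is isomorphic to that of $V_\eta$. These two extensions differ by a linear character of $S$, whose square is trivial. So $V_{2\eta}$ is the unique summand of $M\otimes M$ with Sylow vertex, namely $\alpha^{\otimes n}$.

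Identify $\prod_{L\in\Lambda}Q/L$ with $\FF_p^n$ so that $s$ acts by a monomial matrix lying over the $n$-cycle. This gives a homomorphism $H\to K$ along which $\eta$ pulls back to $\sum_{L\in\Lambda}\omega_{Q/L}$. No coordinate vanishes on the image of $Q$, so Step 1 proves the claim.

{\it Step 4.} For arbitrary $Q$, put $Q_0=Q$ and $Q_{i+1}=\Phi(Q_i)$. By Steps 2 and 3, $\theta(\omega)$ is the scalar by which $s$ acts on
$$\bigotimes_{i,L}(Q_i/L)^{\otimes(\omega(L)-\omega(Q_i))},$$
where $L$ runs over the maximal subgroups of $Q_i$. The exponents matter only modulo $p-1$. For $\omega=\omega_{\Sigma_j}$, the exponent is congruent to the number of $C\in\Sigma_j$ with $C\le Q_i$ and $C\not\le L$. For each such triple $(i,L,C)$, inclusion induces an isomorphism $C/\Phi(C)\cong Q_i/L$. A given $C$ occurs for exactly one $i$, and the number of corresponding $L$ is a power of $p$, hence congruent to $1$ modulo $p-1$. Grouping the factors according to $C$, we obtain $\theta(\omega_{\Sigma_j})=\alpha_j$.
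\end{proof}

\begin{thm}\label{endo}
Let $p$ be odd. The primitive idempotents of the endo-permutation source algebra of $kG$ are indexed by the $G$-orbits of triples $(Q,s,z)$, where $(Q,s)\in\cE(G)$ and $z$ assigns to each class $\Sigma_j$ a complex square root $z_j$ of $\alpha_j$. They are
$$e_{Q,s,z}=\frac1{2^r|W_z|}\sum_{\Sigma,\;R\in\cL(Q,s),\;\phi}
z_\Sigma^{-1}\,w(R)\,\phi(s^{-1}R)\,T_{R,\Sigma(R),\phi}.$$
Here $\Sigma$ runs over the $2^r$ unions of the classes $\Sigma_j$, we write $z_\Sigma=\prod_{\Sigma_j\subseteq\Sigma}z_j$, and $\phi$ runs over $\IBr(N_G(R,\Sigma(R))/R)$.
\end{thm}

\begin{proof}
By Proposition \ref{residual}(2), we may work in $A^t(G)$. By Proposition \ref{Tbasis}, the elements $\beta(u_\Sigma)=\prod_{\Sigma_j\subseteq\Sigma}\beta(u_{\Sigma_j})$ form a basis of $\oo A{}^t(Q,s)$. By Lemma \ref{square}, the primitive idempotents of that algebra are
$$\varepsilon_z=\prod_j\frac{1+z_j^{-1}\beta(u_{\Sigma_j})}2=\frac1{2^r}\sum_\Sigma z_\Sigma^{-1}\beta(u_\Sigma).$$
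Use (\ref{iota}) and (\ref{e}), lifting $\beta(u_\Sigma)$ to $u_\Sigma$. Put $I=N_G(R,\Sigma(R))$. The units $u_\Sigma\in a(H)$ and $u_{\Sigma(R)}\in a(I)$ have the same restriction to $R\gs$. The Frobenius relation and the calculation in Lemma \ref{induce}, for the trivial source and the group $I$, give
$$|s|\,\Ind_{R\gs}^I(d_s\Res_{R\gs}(u_\Sigma))=u_{\Sigma(R)}\sum_\phi\phi(s^{-1}R)\,E_\phi.$$
Inducing to $G$ completes the proof.
\end{proof}

The construction depends on every torsion source being, up to sign, the leading term of a unit. That fails for $p=2$. The quaternion group of order $8$ has an endotrivial module of dimension $3$, whose class in the Dade group has finite order \cite[Section 6]{CT00}.

\begin{pro}\label{two}
Let $p=2$, let $Q$ be quaternion of order $8$ and let $V$ be an endotrivial $kQ$-module of dimension $3$. No unit of $a(Q)$ is congruent to $\pm V$ modulo modules with proper vertices.
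\end{pro}

\begin{proof}
Let $C_1,C_2,C_3$ be the subgroups of order $4$ and let $Z$ be the centre. The restriction $V_i$ of $V$ to $C_i$ is the unique non-trivial source with vertex $C_i$, and $\Res_Z(V)\cong k\oplus kZ$. Up to sign, such a unit would be
$$x=V+\sum_i\Ind_{C_i}^Q(a_iV_i+a_i'k)+b\,\Ind_Z^Q(k)+c\,kQ$$
with integer coefficients. Its mark at $C_i$ is $(1+2a_i)\beta(V_i)+2a_i'$. This is a unit in the integral group ring of a group of order $2$, so $a_i'=0$. Put $a=a_1+a_2+a_3$. The marks at $Z$ and at the trivial subgroup are $1+2a+4b$ and $3+6a+4b+8c$. Both must be $\pm1$, but the second is congruent modulo $8$ to three times the first.
\end{proof}

\section{Conductors}

We return to arbitrary $p$ and $\cO$. Let $\bA$ be the ring of algebraic integers. The {\bf conductor} of an idempotent $e\in A(G)$ is the ideal
$$\mathfrak c(e)=\{b\in\bA\;:\;be\in\bA\otimes a(G)\}.$$
It can be read from the coefficients of $e$ in any $\ZZ$-basis of $a(G)$. To detect a factor $p$ we count maximal subgroups, as is done for Burnside rings; compare \cite[Section 2]{Gar}.

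\begin{thm}\label{cond}
Let $\cV$ be coprime, let $e=e_{Q,s,\chi}$ and put $n=c_\chi|W_\chi|$. Then
$$pn\bA\subseteq\mathfrak c(e)\subseteq n\bA.$$

\noindent{\bf(1)} For trivial sources, $n=|W|$. The conductor is $n\bA$ if $[Q,s]=Q$, and $pn\bA$ otherwise.

\noindent{\bf(2)} Suppose that $\cO$ has characteristic zero and contains a primitive $p$-th root of unity, and that $\cV$ contains the linear characters of $Q/\Phi(Q)$. Then the conductor is $n\bA$. In particular, it is generated by $|\Gamma|\,|W_\chi|$ for the linear source ring, and by $|D^t(Q)^{\gs}|\,|W_\chi|$ for the endo-permutation source ring.

\noindent{\bf(3)} For the idempotent $e_{Q,s,z}$ of Theorem \ref{endo}, $n=2^r|W_z|$. Let $Q_z$ be generated by $[Q,s]$ and the members of the classes $\Sigma_j$ with $z_j\ne1$. The conductor is $n\bA$ if $Q_z=Q$, and $pn\bA$ otherwise.
\end{thm}

\begin{proof}
The structure constants of $\oo A(Q,s)$ lie in $\bA$, and hence so do the values $\chi(V)$. By Theorem \ref{main} and (\ref{w}), all the coefficients of $pne$ lie in $\bA$. The coefficient of $N_{Q,\cO,1}$ in $ne$ is $1$. This proves the two inclusions.

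We use the following observations. If $w(R)\notin\ZZ$, then $s$ has a non-trivial fixed point on $Q/R$, so $R$ lies in a maximal subgroup containing $[Q,s]$. For $R\in\cL(Q,s)$ of index $p$, we have $w(R)=-1/p$ if $R\ge[Q,s]$, and $w(R)=-1$ otherwise. The number of maximal subgroups containing a given proper subgroup of $Q$ is congruent to $1$ modulo $p$.

(1) If $[Q,s]=Q$, every $w(R)$ is an integer. Otherwise, add the coefficients in $ne$ of the basis elements $N_{P,1}$ with $|P|=|Q|/p$. By (\ref{triv}), the result is $\sum_{|Q:R|=p}w(R)$, which lies in $-1/p+\ZZ$. So $bne$ has coefficients in $\bA$ only if $b\in p\bA$.

(2) Fix $R\in\cL(Q,s)$. Let $\Lambda$ be the group of linear characters of $Q/R[Q,s]$, extended to $H$ with $s$ in their kernels. It has order $|C_{Q/R}(s)|$. It acts freely on the $s$-stable sources by tensor product, as we see by taking determinants, since the ranks are prime to $p$. The term $\oo{\chi(V)}d_sV$ does not depend on the chosen extension $V$ of a source. Hence
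$$\sum_{V\in\cV(Q,s)}\oo{\chi(V)}\,d_sV=\Big(\sum_{\nu\in\Lambda}\oo{\chi(\nu)}\,\nu\Big)\Big({\sum_V}'\,\oo{\chi(V)}\,d_sV\Big),$$
the last sum being over orbit representatives. The left side is a lift of $c_\chi\varepsilon$, where $\varepsilon$ is the idempotent belonging to $\chi$. The first factor on the right restricts to $0$ or $|\Lambda|$ on $R\gs$, and so cancels the denominator of $w(R)$ in (\ref{iota}). Since $|s|d_s$ has coefficients in $\bA$, so does $ne$.

(3) Let $R'$ be a maximal subgroup of $Q$ containing $[Q,s]$. It is normal in $H$. If the members $C$ of $\Sigma_j$ are not in $R'$, then the isomorphisms $C/\Phi(C)\cong Q/R'$ show that $\alpha_j=1$. So if $R'\not\ge Q_z$, there is a class $\Sigma_j$ outside $R'$ with $z_j=-1$. For every $R\le R'$, the terms indexed by $R$ in Theorem \ref{endo} then cancel in pairs, on adding $\Sigma_j$ to $\Sigma$ or removing it. When $Q_z=Q$, this disposes of every $R$ with $w(R)\notin\ZZ$, as required.

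Suppose that $Q_z\ne Q$, and put $\bA_{(p)}=\ZZ_{(p)}\otimes\bA$. A table of irreducible Brauer characters is invertible over $\bA_{(p)}$. So there is an additive map $\rho:a^t(G)\to\bA_{(p)}$ that vanishes on $T_{P,\Sigma,\phi}$ unless $|P|=|Q|/p$ and $\Sigma=\emptyset$, and satisfies
$$\sum_\phi\phi(t^{-1}P)\,\rho(T_{P,\emptyset,\phi})=2^{r(P,t)}$$
for all $(P,t)\in\cE(G)$ with $|P|=|Q|/p$. Extend it $\CC$-linearly. Let $r_R$ be the number of classes $\Sigma_j$ whose members lie in $R$. Theorem \ref{endo} and the cancellation just described give
$$\rho(ne)\equiv-\frac1p\sum_{R\ge Q_z,\;|Q:R|=p}2^{\,r-r_R+r(R,s)}\pmod{\bA}.$$
For each such $R$, the group $R\gs$ is normal of index $p$ in $H$. So each $H$-class of cyclic subgroups of $R$ splits into $1$ or $p$ classes under $R\gs$, and $r(R,s)\equiv r_R$ modulo $p-1$. Every term of the sum is therefore congruent to $2^r$ modulo $p$, and the number of terms is congruent to $1$. Thus $\rho(ne)\in-2^r/p+\bA$. If $b\in\bA$ and $bne$ has coefficients in $\bA$, it follows that $b\in p\bA_{(p)}\cap\bA=p\bA$.
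\end{proof}

\end{document}
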